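\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pparagraph}[1]{\vspace{0.1in}\noindent{\bf\boldmath #1.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MRIP}{\mathsf{MRIP}}
\newcommand{\cMRIP}{\mathsf{O(1)}\mbox{-}\mathsf{MRIP}}
\newcommand{\pMRIP}{\mathsf{poly(n)}\mbox{-}\mathsf{MRIP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\EXPNP}{\mathsf{EXP^{||NP}}}
\newcommand{\poly}{\mathrm{poly}}

\title{Rational Proofs with Multiple Provers\\ from a Single $\NEXP$ Claim}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
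In a multi-prover rational interactive proof (MRIP), a verifier pays a team of non-communicating provers so that they earn the most by giving the right answer. Chen, McCauley and Singh showed that these proofs capture exactly $\EXPNP$, exponential time with non-adaptive access to an $\NP$ oracle. Their protocol uses four provers, a layered circuit with oracle gates, and the theorem $\mathsf{MIP}=\NEXP$.

We give a short proof from first principles. The provers announce how many oracle queries have the answer yes, and the verifier pays them in proportion to this number, minus a fine if one spot check of a Cook--Levin tableau fails. The protocol has two provers and three rounds, so no separate reduction of provers or rounds is needed. When the spot check is replaced by a classical multi-prover proof, the same protocol gives the known characterizations for constant and polynomial utility gaps.
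\end{abstract}

\section{Introduction}

The verifier of a multi-prover interactive proof~\cite{BGKW} questions several powerful provers in isolation, and must be safe against anything they say. The verifier of a rational proof~\cite{AM12} pays his prover, and needs to be safe only against strategies that maximize the expected payment. Chen, McCauley and Singh~\cite{CMS} combined these models into \emph{multi-prover rational interactive proofs}. Their main theorem identifies the resulting class $\MRIP$ with $\EXPNP$. The hard direction is to build a protocol for an exponential-time machine that asks exponentially many $\NP$ queries.

\pparagraph{The Known Proof}
The proof in~\cite{CMS} first passes to an intermediate class with short $\NEXP$ queries. It then writes the computation as a three-level circuit whose middle level consists of oracle gates. Two provers report values of gates, and two more defend an oracle gate using $\mathsf{MIP}=\NEXP$. A defended yes earns more than a no, so the provers are tempted to miscompute a query in order to obtain a better-paid one. To rule this out, the circuit is rearranged so that different queries share no gates, and the gains and losses at each kind of gate are weighed against each other. A further simulation brings the protocol down to two provers and three rounds.

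\pparagraph{One Claim Instead of Many}
We never ask the provers about an individual query. They make just one claim:
\begin{quote}
\emph{There are $k$ queries whose answer is yes such that the machine outputs $c$ when it is told yes on these and no on all the others.}
\end{quote}
This is an $\NEXP$ statement, since it does not assert that any of the no answers is right. Yet the true claim with the largest $k$ must use all the yes answers, so its bit $c$ is correct. It is therefore enough to reward large $k$ and to fine false claims. The reward may be exponentially small, so it is enough to catch a false claim with exponentially small probability. One look at a computation tableau does that.

\subsection{Main Results}

We reprove the main theorem of~\cite{CMS}, together with its two-prover three-round form.

\begin{theorem}\label{thm:main}
$\MRIP=\EXPNP$. Every language in this class has an MRIP protocol with two provers and three rounds.
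\end{theorem}

The proof is in Sections~\ref{sec:test} and~\ref{sec:full}, and is self-contained. It uses no arithmetization, no scoring rules and no circuits.

The remaining theorems of~\cite{CMS} concern \emph{utility gaps}, which measure how much the provers lose by a wrong answer. They follow from the same protocol.

\begin{theorem}\label{thm:gaps}
$\cMRIP=\mathsf{P^{||NEXP[O(1)]}}$ and $\pMRIP=\mathsf{P^{||NEXP}}$. In both cases, two provers and three rounds suffice.
\end{theorem}

For Theorem~\ref{thm:gaps} only, we quote the two-prover one-round form of $\mathsf{MIP}=\NEXP$, as~\cite{CMS} does.

\subsection{Related Work}

The theorems above are due to Chen, McCauley and Singh. Our contribution is the protocol of Figure~\ref{fig:main} and its analysis, whose ingredients have the following sources.

\pparagraph{Rational Proofs}
The incentive we use, that a proved yes should pay more than a no, is already present in~\cite{CMS}, where it is applied to each query separately. So is the device of shrinking a reward until a rare fine outweighs it. Our upper bound (Lemma~\ref{lem:upper}) is their argument, with thresholds in place of intervals. Azar and Micali~\cite{AM13} characterized $\mathsf{P^{||NP}}$ by rational proofs with a logarithmic-time verifier, and~\cite{CMS18} reduced their communication to logarithmic by adding a second prover. That result is the counterpart of Theorem~\ref{thm:main} one exponential lower. Non-cooperative provers are studied in~\cite{CMS19}.

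\pparagraph{Counting Oracle Answers}
That the number of yes answers pins down all the answers is the classical \emph{census} argument. Hemachandra~\cite{Hem} used it to collapse the strong exponential hierarchy, and it underlies the equality $\mathsf{P^{||NP}}=\mathsf{P^{NP[\log]}}$~\cite{Hem,BH}. Closely related descriptions of $\mathsf{P^{||NP}}$, by comparing two optima or two counts, appear in~\cite{SV,LM}.

\pparagraph{Interactive Proofs}
Lemma~\ref{lem:test} is folklore. It combines the Cook--Levin tableau~\cite{Cook,Levin} with the cross-examination of Fortnow, Rompel and Sipser~\cite{FRS}. The depth of $\mathsf{MIP}=\NEXP$~\cite{BFL} lies in catching false claims with \emph{constant} probability, which Theorem~\ref{thm:main} does not require.

\section{Multi-Prover Rational Interactive Proofs}\label{sec:model}

We use the model of~\cite{CMS}. Let $x$ be an input of length $n$, and let $L(x)\in\{0,1\}$ indicate whether $x$ belongs to the language $L$. \emph{Exponential} means bounded by $2^{\poly(n)}$.

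A polynomial-time verifier $V$ with private fair coins talks separately to polynomially many provers $P_1,P_2,\ldots$, all of whom know $x$. There are polynomially many rounds, each with messages of polynomial length. The provers speak in odd rounds and $V$ speaks in even rounds. The first bit that $P_1$ sends is the \emph{answer bit} $c$, and it is the verifier's output. At the end, $V$ computes a payment $R\in[-1,1]$ for the team.

A \emph{strategy profile} $s$ specifies each prover's next message as a function of the messages he has seen. In particular, it fixes the answer bit. Let $u(s;x)$ be its expected payment, and put
\[
U_c(x)=\max\{u(s;x) : s\text{ has answer bit }c\}\qquad(c\in\{0,1\}).
\]
In this notation the definitions of~\cite{CMS} read as follows.

\begin{definition}
A protocol is an \emph{MRIP protocol} for $L$ if $U_{L(x)}(x)>U_{1-L(x)}(x)$ for all $x$, that is, if every optimal profile has the correct answer bit. It has \emph{utility gap} $\alpha(n)$ if, for all $x$,
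\[
U_{L(x)}(x)-U_{1-L(x)}(x)>1/\alpha(n).
\]
The class $\MRIP$ consists of the languages with an MRIP protocol. The classes $\cMRIP$ and $\pMRIP$ require in addition a constant or a polynomial utility gap, respectively.
\end{definition}

\pparagraph{Precision of Payments}
As in~\cite{CMS}, payments have polynomially many bits of precision. Concretely, we take them to be written in binary (see also~\cite{MP}). A verifier running in time $t(n)$ flips at most $t(n)$ coins and writes at most $t(n)$ digits, so every $u(s;x)$ is a multiple of $4^{-t(n)}$. Hence every MRIP protocol has the exponential utility gap $2\cdot4^{t(n)}$. Our upper bound needs only this consequence, so it also covers protocols with other rational payments and an exponential gap.

\pparagraph{Oracle Classes}
The superscript $||$ means that a machine lists all its queries before it receives any answer. Thus $\EXPNP$ allows an exponential-time machine exponentially many $\NP$ queries of exponential length. The class $\mathsf{P^{||NEXP}}$ allows a polynomial-time machine polynomially many $\NEXP$ queries, and $\mathsf{P^{||NEXP[O(1)]}}$ allows it constantly many. All machines are clocked, so they output a bit within their time bound even when given wrong answers.

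\section{Warm Up: A Spot Check for $\NEXP$}\label{sec:test}

\begin{definition}
A \emph{$\delta$-test} for a language $K$ is a protocol in which a randomized polynomial-time verifier, on input $y$, sends one question to each of two provers, receives their replies, and accepts or rejects. If $y\in K$, some pair of strategies is always accepted. If $y\notin K$, every pair of strategies is rejected with probability at least $\delta(|y|)$.
\end{definition}

\begin{lemma}\label{lem:test}
Every $K\in\NEXP$ has a $2^{-p}$-test for some polynomial $p$ with natural coefficients.
\end{lemma}

\begin{proof}
Choose a deterministic one-tape machine $N$ such that $y\in K$ if and only if $N$ accepts $y\#w$ for some $w\in\{0,1\}^W$. On every such input, $N$ accepts or rejects in fewer than $T$ steps, and both the input and the head stay within the first $T$ tape cells. Here $W$ and $T$ are of the form $2^{\poly(|y|)}$.

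The \emph{tableau} of a computation is the $T\times T$ array whose rows are its successive configurations, with the halting configuration repeated. An entry is a tape symbol, together with the state if the head is there. Below the first row, each entry is a fixed function of the three nearest entries in the previous row, where positions outside the array count as blank. Extend this function arbitrarily to all triples of entries.

For each cell $a$ of an arbitrary $T\times T$ array of entries, let $C_a$ be the condition that the entry at $a$ does not carry the rejecting state, and that:
\begin{itemize}
\item if $a$ is in the first row, the entry agrees with the initial configuration on $y\#w$, either bit being allowed at a position of $w$;
\item otherwise, the entry is the one that the fixed function derives from the previous row.
\end{itemize}
The condition $C_a$ reads at most four cells and can be written down in polynomial time from $y$ and $a$. By induction on the rows, the arrays that satisfy every $C_a$ are exactly the tableaux of accepting computations on inputs $y\#w$. The test is given in Figure~\ref{fig:test}.

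\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}[leftmargin=15pt]
\item $V$ draws two cells $a,b$ uniformly and independently. He sends $a$ to $P_1$ and $b$ to $P_2$.
\item $P_1$ returns an entry for each cell that $C_a$ reads. $P_2$ returns an entry for $b$.
\item $V$ rejects if a reply is ill-formed, if $P_1$'s entries violate $C_a$, or if both provers gave an entry for $b$ and these differ. Otherwise he accepts.
\end{enumerate}
\end{minipage}}
\caption{A spot check of the claim $y\in K$.}\label{fig:test}
\end{figure}

If $y\in K$, the provers answer from an accepting tableau and are never rejected. Conversely, suppose that some pair of strategies is never rejected. The replies of $P_2$ form an array. Every pair $(a,b)$ can be drawn, so $P_1$ always agrees with this array. The array therefore satisfies every $C_a$, and $y\in K$. So when $y\notin K$, at least one of the $T^4$ pairs leads to rejection, and we have a $T^{-4}$-test.
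\end{proof}

\section{The Full Power of Rational Provers}\label{sec:full}

\subsection{Lower Bound}\label{sec:lower}

\begin{lemma}\label{lem:lower}
Every $L\in\EXPNP$ has an MRIP protocol with two provers and three rounds.
\end{lemma}

\begin{proof}
Let $M$ be an exponential-time machine that decides $L$ with fewer than $Q=2^{\poly(n)}$ non-adaptive queries to an $\NP$ oracle. Let $Y_x$ be the set of its queries on input $x$ whose answer is yes, and let $k^*=|Y_x|$. For a set $S$ of queries, let $M(x,S)$ be the output of $M$ when it is told yes on $S$ and no elsewhere. Define
\[
K=\{(x,c,k) : \text{some }S\subseteq Y_x\text{ has }|S|=k\text{ and }M(x,S)=c\},
\]
where $k$ is written with $\log_2Q$ bits.

The language $K$ is in $\NEXP$: list the queries, guess $k$ of them with a witness for each, check the witnesses, and finish running $M$. Moreover $M(x,Y_x)=L(x)$, and every other subset of $Y_x$ is smaller than $Y_x$. Hence
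\begin{equation}\label{eq:census}
(x,L(x),k^*)\in K,\qquad\text{and}\qquad (x,1-L(x),k)\in K\ \Longrightarrow\ k\le k^*-1 .
\end{equation}

Take a $\delta$-test for $K$ from Lemma~\ref{lem:test}. The length of $(x,c,k)$ depends only on $n$, and so does $\delta$. Put $\eps=\delta/Q$. The protocol is given in Figure~\ref{fig:main}. Its verifier runs in polynomial time, and its payments are binary fractions in $[-1,1]$.

\begin{figure}[H]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}[leftmargin=15pt]
\item $P_1$ sends the answer bit $c$ and a number $k\in\{0,\ldots,Q-1\}$. (His message is cut or padded to $1+\log_2Q$ bits.)
\item $V$ sends each prover $(c,k)$ and his question in the test of the claim $(x,c,k)\in K$.
\item The provers reply. The payment is $\eps k$ if the test accepts, and $\eps k-1$ if it rejects.
\end{enumerate}
\end{minipage}}
\caption{The MRIP protocol for $L$.}\label{fig:main}
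\end{figure}

A strategy profile fixes $(c,k)$ and a pair of strategies in the test. Its expected payment is
\[
\eps k-\Pr[\text{the test rejects}].
\]
By~\eqref{eq:census}, the provers can earn $\eps k^*$ with the correct answer bit. Now consider a profile with the wrong answer bit $c$.
\begin{itemize}
\item If $(x,c,k)\in K$, then by~\eqref{eq:census} it earns at most $\eps(k^*-1)$.
\item If $(x,c,k)\notin K$, it earns at most $\eps(Q-1)-\delta=-\eps\le\eps(k^*-1)$.
\end{itemize}
Thus $U_{L(x)}(x)-U_{1-L(x)}(x)\ge\eps$. We have an MRIP protocol for $L$, with utility gap $2Q/\delta$.
\end{proof}

\subsection{Upper Bound}

\begin{lemma}\label{lem:upper}
Suppose $L$ has an MRIP protocol with utility gap $\alpha=\alpha(n)$, a positive integer computable in time $\poly(n)$. Then $L$ can be decided in time $\poly(n,\alpha)$ with $4\alpha+2$ non-adaptive queries of length $\poly(n)$ to an $\NEXP$ oracle.
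\end{lemma}

\begin{proof}
Let $H$ be the set of triples $(x,c,k)$ such that $k\in\{-\alpha,\ldots,\alpha\}$ and $U_c(x)\ge k/\alpha$. A strategy profile is a table of exponential size, and $V$ has exponentially many coin sequences. So $H\in\NEXP$: guess a profile with answer bit $c$, run $V$ on every coin sequence, and compare the average payment with $k/\alpha$.

On input $x$, query $H$ on all $4\alpha+2$ triples $(x,c,k)$, and output the bit $c$ that receives more yes answers. The bit $c$ receives exactly $\lfloor\alpha U_c(x)\rfloor+\alpha+1$ of them. Since $\alpha U_{L(x)}(x)>\alpha U_{1-L(x)}(x)+1$, the output is $L(x)$.
\end{proof}

\subsection{The Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lower} gives $\EXPNP\subseteq\MRIP$, with two provers and three rounds. Conversely, an MRIP protocol has utility gap $2^{\poly(n)}$, so the machine of Lemma~\ref{lem:upper} runs in exponential time. If its oracle $H$ is decidable in nondeterministic time $2^{q(m)}$ on inputs of length $m$, for a polynomial $q$, then $\{z\#1^{2^{q(|z|)}}:z\in H\}$ is in $\NP$. The machine has time to pad its queries in this way, so $\MRIP\subseteq\EXPNP$.
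\end{proof}

\section{Constant and Polynomial Utility Gaps}

The utility gap in Figure~\ref{fig:main} is $2Q/\delta$. To improve it, we need fewer queries and a stronger test. The latter is supplied by the following theorem, which builds on~\cite{BFL}.

\begin{fact}[Feige and Lov\'asz~\cite{FL}]\label{fact:FL}
Every language in $\NEXP$ has a two-prover one-round interactive proof with perfect completeness and soundness error at most $1/2$, that is, a $\frac12$-test.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
Let $M$ be a polynomial-time machine that decides $L$ with at most $q(n)\ge1$ non-adaptive $\NEXP$ queries, where $q$ is a constant or a polynomial. Let $Q\le2q(n)$ be the least power of two above $q(n)$, and define $K$ as in Section~\ref{sec:lower}. Each yes answer again has a witness that can be guessed and checked in exponential time, so $K\in\NEXP$. The rest of the proof of Lemma~\ref{lem:lower} applies unchanged to the $\frac12$-test of Fact~\ref{fact:FL}. It gives a protocol with two provers, three rounds and utility gap $4Q\le8q(n)$.

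Conversely, if $L$ has a protocol with a constant or polynomial utility gap, then the machine of Lemma~\ref{lem:upper} runs in polynomial time and makes constantly or polynomially many queries, respectively.
\end{proof}

\end{document}
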